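\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks
\begin{document}

\title{Charm quark mass dependence of the transition form factors $\gamma^*\gamma\to\eta$ and $\gamma^*\gamma\to\eta'$ at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $\mathcal O(\alpha_s^2)$ charm contribution to the quark coefficient functions of the form factors $\gamma^*\gamma\to\eta,\eta'$ with exact dependence on the charm mass. The existing next-to-next-to-leading order analysis sets this mass to zero in the two-loop terms. Our result holds for any quark distribution amplitude. For the asymptotic one, the pure-singlet term is expressed through classical polylogarithms. We also derive the quark-initiated two-loop matching conditions for distribution amplitudes at the charm threshold, including the mixing of Gegenbauer moments. For the asymptotic amplitude, the two calculations together reproduce the known massless coefficient functions analytically. At $Q^2=10$~GeV$^2$ the mass dependence lowers the $\eta'$ form factor by about $2\%$.
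\end{abstract}
\maketitle

\section{Introduction}

The transition form factors (FFs) $\gamma^*\gamma\to\eta,\eta'$ give direct access to the quark and gluon distribution amplitudes (DAs) of these mesons. They have been measured for space-like virtualities up to $40$~GeV$^2$ and at the time-like point $112$~GeV$^2$~\cite{BaBar}. Most of this range lies within an order of magnitude of the scale $4m_c^2$. The charm quark is therefore neither heavy nor light, and its large electric charge enhances its role in the flavor-singlet channel.

Agaev, Braun, Offen, Porkert and Sch\"afer~\cite{ABOPS} gave the next-to-leading order (NLO) description, including the one-loop massive charm contribution to the gluon coefficient function (CF). They left out the $\mathcal O(\alpha_s^2)$ charm terms in the quark CFs. The massless two-loop CFs have since been calculated~\cite{NS2,JS}, and for the pion the calculation has reached three loops~\cite{N3LO}. The most accurate treatment of $\eta$ and $\eta'$ is the NNLO analysis by Braun, Chetyrkin and Manashov~\cite{BCM}, with a residual scale dependence of about $1\%$. It retains the charm mass and the threshold matching at one loop only, and leaves a consistent NNLO treatment of charm open.

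In inclusive polarized scattering the corresponding two-loop quantities are known~\cite{Buza,BRS,Bierenbaum}. They do not determine the exclusive ones, because operators with total derivatives do not contribute to forward matrix elements.

In this paper we solve the problem for the quark DAs. To our knowledge the following results are new:
\begin{itemize}
\item the two-loop pure-singlet CF for arbitrary $Q^2/m_c^2$, Eq.~(\ref{TPS}), and its closed form for the asymptotic DA, Eq.~(\ref{closed});
\item the two-loop charm contribution to the nonsinglet CF, Eq.~(\ref{TNS}), which follows from a standard technique;
\item the two-loop threshold matching of the light-quark DAs onto the light-quark, charm and gluon DAs, for all Gegenbauer moments, Eqs.~(\ref{ANS}) and (\ref{Acq}).
\end{itemize}
The first two items are the complete $\mathcal O(\alpha_s^2)$ charm contribution to the quark CFs. The two-loop massive gluon CF is not calculated here.

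Section~\ref{sec:def} fixes the notation. The CFs are given in Section~\ref{sec:CF}. Section~\ref{sec:match} contains the matching conditions and the comparison with the massless results. Numerical consequences are discussed in Section~\ref{sec:num}, and Section~\ref{sec:sum} is a summary. The details of the derivations are collected in four appendices.

\section{Distribution amplitudes and the charm contribution}
\label{sec:def}

We use the definitions of Ref.~\cite{ABOPS} for the couplings $F_M^{(\psi)}$ and the unit-normalized DAs $\phi_M^{(\psi)}$, where $M=\eta,\eta'$ and $\psi=u,d,s$. A bar denotes $\bar u=1-u$. The DAs are symmetric and are expanded in
\begin{equation}
\varphi_n(u)=6u\bar u\,C_n^{3/2}(2u-1),\qquad n=0,2,\ldots
\end{equation}
We write $m$ for the charm mass and
\begin{equation}
a_s=\frac{\alpha_s}{4\pi},\quad \tau=\frac{Q^2}{m^2},\quad \ell=\ln\tau,\quad L=\ln\frac{\mu^2}{m^2},\quad S_k(N)=\sum_{j=1}^N\frac1{j^k},
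\end{equation}
with $C_F=4/3$ and $T_F=1/2$. We work at leading twist, so the light-quark and meson masses are neglected relative to $Q$ and $m$.

In the scheme with three active flavors, the tree-level term and the lowest-order charm contribution to the quark CFs are
\begin{equation}
Q^2F_{\gamma^*\gamma\to M}=\sum_\psi F_M^{(\psi)}\int_0^1\! du\,\phi_M^{(\psi)}(u)\Big[\frac{e_\psi^2}{u\bar u}+a_s^2\big(e_\psi^2\,T_{\rm NS}(u)+e_c^2\,T_{\rm PS}(u)\big)\Big]+\ldots
\label{fact}
\end{equation}
The ellipses stand for the light-parton corrections and the gluon DA. The nonsinglet term $T_{\rm NS}$ comes from the charm loop in the gluon propagator. The pure-singlet term $T_{\rm PS}$ comes from a charm box that absorbs both photons and is connected to the light quark by two gluons. Terms proportional to $e_\psi e_c$ vanish by Furry's theorem. We define the moments
\begin{equation}
\cM_r(n)=\int_0^1du\,T_r(u)\,\varphi_n(u),\qquad r={\rm NS},{\rm PS}.
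\end{equation}
The tree-level moments are equal to $6$.

Operators are renormalized minimally with Larin's prescription~\cite{Larin}, in the form used in Refs.~\cite{JS,BCM}. Ref.~\cite{BCM} applies a further finite renormalization to the quark operators, which makes the nonsinglet ones agree with an anticommuting $\gamma_5$. In the three-flavor theory that renormalization contains no charm loop. Hence $T_{\rm NS}$ and $T_{\rm PS}$ are the same in both schemes.

\section{Form factors with a massive charm quark}
\label{sec:CF}

\subsection{Pure-singlet contribution}

We use Euclidean notation. The meson momentum is $p$, with $p^2=0$, and $k_3,k_4$ are the gluon momenta flowing into the box. The two gluon propagators and the light-quark propagator can be combined with one Feynman parameter:
\begin{equation}
\frac1{k_3^2\,k_4^2\,(k_3+up)^2}=2\int_0^1dv\,\frac{w(u,v)}{(l^2)^3},\qquad
w(u,v)=\frac vu\,\theta(u-v)+\frac{\bar v}{\bar u}\,\theta(v-u),
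\label{w}
\end{equation}
where $k_3=l-vp$ and $k_4=-l-\bar vp$. Since $u\bar u\,w$ is the Dirichlet Green function of $-\partial_v^2$,
\begin{equation}
\chi_n(v)\equiv\int_0^1du\,w(u,v)\,\varphi_n(u)=\frac{\varphi_n(v)}{(n+1)(n+2)}.
\end{equation}

The light-quark line supplies the tensor $E_{\alpha\beta}=\varepsilon_{\alpha\beta\rho\sigma}l_\rho p_\sigma$. It is the same line as in the tree diagram, so its normalization cancels in the ratio to the tree amplitude. Let $\Pi_{\alpha\beta}$ be the four-point vertex of the Euclidean one-loop action for unit charges, contracted with the photon polarizations specified in Appendix~\ref{app:box}. Adding the two orderings on the light-quark line gives
\begin{equation}
a_s^2\,T_{\rm PS}(u)=4g^4C_FT_F\int_0^1dv\,w(u,v)\int\!\frac{d^4l}{(2\pi)^4}\,\frac{\Pi_{\alpha\beta}E_{\alpha\beta}}{(l^2+\lambda^2)^3}\,.
\label{start}
\end{equation}
The integral is ultraviolet finite. Its collinear divergence is regulated by adding $\lambda^2$ to each denominator in (\ref{w}).

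Factorization requires us to subtract the one-loop gluon CF times the quark matrix element of the gluon operator, computed with the same regulator. In $d=4-2\epsilon$ this matrix element is $\Gamma(\epsilon)\lambda^{-2\epsilon}$ times an $\epsilon$-independent kernel, see Eq.~(\ref{gluonop}). After minimal subtraction it is proportional to $\ln(\mu^2/\lambda^2)$. The CF is therefore obtained by expanding (\ref{start}) for $\lambda\to0$ and replacing $\ln\lambda^2$ by $\ln\mu^2$.

To state the result, we introduce parameters $x,x',y,h\in[0,1]$ and set
\begin{equation}
t=\bar yh,\qquad z=\bar t\bar x+tv,\qquad \nu=hv+\bar h\bar x,\qquad \Delta=x-x'.
\label{vars}
\end{equation}
For a function $f(\rho)$ let $f_3=f(xz)$ and $f_4=f(\bar x\bar z)$. Let $\av{\cdots}_{A}$ and $\av{\cdots}_{B}$ denote $\int_0^1dx'$ with the argument of $f$ equal to
\begin{equation}
\rho_A=z\Delta\,\theta(\Delta)-\bar z\Delta\,\theta(-\Delta),\qquad \rho_B=x\bar x+t(x-\bar v)\Delta,
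\label{rho}
\end{equation}
respectively. Define the linear functional
\begin{align}
\cK[f]={}&\av f_B-\tfrac12\big[f(tv)+f(t\bar v)\big]\nonumber\\
&+\frac1{\bar y}\big[f_3+f_4-2y\av f_A-2\bar y\av f_B\big]-\tfrac12\big[\bar\nu xf_3'+\nu\bar xf_4'+(\nu x+\bar\nu\bar x)\av{f'}_B\big]\nonumber\\
&+\frac{\bar h}2\big[\bar t\av{\Delta^2f'}_A+t\av{\Delta^2f'}_B\big]-\frac{\bar h}{2t}\big[4+(v-\bar v)\partial_v\big]\big(\av f_A-\av f_B\big),
\label{K}
\end{align}
and let $\cK_1$ be its value at $h=1$. In Appendix~\ref{app:box} we derive
\begin{align}
T_{\rm PS}(u)&=16C_FT_F\,\tau\int_0^1dv\,w(u,v)\,\Phi(v),\nonumber\\
\Phi(v)&=\int_0^1\!dx\int_0^1\!dy\,y\bar y\bigg\{\int_0^1dh\,\frac{h^2\cK[f]-\cK_1[f]}{\bar h}-\cK_1\big[f\,\big(L+\ln(y\bar yf)\big)\big]\bigg\},\qquad f(\rho)=\frac1{1+\tau y\rho}.
\label{TPS}
\end{align}
The $x'$ integrals are elementary and the remaining ones converge. Since $0\le y\rho\le1/4$, the result is analytic in $\tau$ except for the cut $\tau\le-4$. Time-like FFs follow from $Q^2\to-s-i0$.

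The moments are $\cM_{\rm PS}(n)=16C_FT_F\,\tau\int dv\,\chi_n\Phi$. For every $n$, their Taylor coefficients in $\tau$ are the finite sums (\ref{PhiN}), (\ref{mom}).

\subsection{Asymptotic distribution amplitude}

For $n=0$ the dependence on $\mu$ cancels, and the sums can be done (Appendix~\ref{app:sum}):
\begin{equation}
\cM_{\rm PS}(0)=-96C_FT_F\sum_{N=2}^\infty(-\tau)^N\,\frac{(N-1)!\,N!}{(2N+1)!}\,\Sigma_N,
\label{series}
\end{equation}
\begin{equation}
\Sigma_N=\frac34S_2(N)+\frac{(2N+1)S_1(2N)-(4N+3)S_1(N)}{2N(N+1)}-\frac N{2(N+1)^2}.
\label{Sigma}
\end{equation}
Note that $\Sigma_1=0$ and $\Sigma_2=23/72$. With
\begin{equation}
\beta=\sqrt{1+4/\tau},\qquad \cL=\ln\frac{\beta+1}{\beta-1},\qquad \Li_k^\pm=\Li_k(\pm e^{-\cL}),
\end{equation}
the series sums to
\begin{align}
\cM_{\rm PS}(0)=-96C_FT_F\Big\{&\frac{\beta-1}8\,\cL^2(\cL+9)-\beta\Big[\tfrac32\zeta_2+\tfrac12\Li_2^++4\Li_2^-+\cL\big(\tfrac12\Li_1^++4\Li_1^-\big)\Big]\nonumber\\
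&+\tfrac12\zeta_2\cL-\zeta_3+\tfrac12-2\Li_3^+-4\Li_3^--\cL\big(\tfrac32\Li_2^++2\Li_2^-\big)-\tfrac12\cL^2\Li_1^+\nonumber\\
&-\frac\cL\tau\Big[\tfrac14\cL^2+\tfrac12\cL+\zeta_2-\Li_2^+-\cL\,\Li_1^+\Big]\Big\}.
\label{closed}
\end{align}
At large $\tau$,
\begin{equation}
\cM_{\rm PS}(0)=96C_FT_F\Big\{\zeta_3+\frac32\zeta_2-\frac12-\frac{\zeta_2}2\ell-\frac1\tau\Big[\frac54\ell^2+(4-\zeta_2)\ell+\frac{11}2-2\zeta_2\Big]+\mathcal O\Big(\frac{\ell^3}{\tau^2}\Big)\Big\}.
\label{PSlarge}
\end{equation}
The power correction is enhanced by $\ell^2$, so the massless limit is approached slowly.

\subsection{Nonsinglet contribution}

With the three-flavor coupling, the charm loop adds to the gluon propagator the relative correction
\begin{equation}
8a_sT_F\int_0^1dz\,z\bar z\ln\Big(1+\frac{z\bar zk^2}{m^2}\Big)=8a_sT_F\int\frac{dN}{2\pi i}\,\frac{\pi\,B(N+2,N+2)}{N\sin\pi N}\Big(\frac{k^2}{m^2}\Big)^N,
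\label{Pi}
\end{equation}
where $0<{\rm Re}\,N<1$ and $B$ is Euler's beta function. We thus need the one-loop diagrams with a modified power of the gluon propagator. They are familiar from the resummation of massless quark loops~\cite{GK,BBB} and are evaluated in Appendix~\ref{app:NS}. The result is
\begin{align}
T_{\rm NS}(u)&=16C_FT_F\int\frac{dN}{2\pi i}\,\frac{\pi\,\tau^N}{\sin\pi N}\,\frac{B(N+2,N+2)}{N^2(N+1)(N+2)}\,u^{N-1}\Big\{3-\big[2\bar u+N(N+1)u\big]J\Big\}+(u\leftrightarrow\bar u),\nonumber\\
J&=\int_0^1\frac{dr\,r^{-N}}{u+\bar ur}.
\label{TNS}
\end{align}
For the asymptotic DA this gives
\begin{equation}
\cM_{\rm NS}(0)=96C_FT_F\int\frac{dN}{2\pi i}\,\frac{\pi\,\tau^N}{\sin\pi N}\,\frac{B(N+1,N+1)}{N^2(N+2)(2N+3)}\Big[\frac1N-\frac\pi{\sin\pi N}\Big].
\label{MNS}
\end{equation}
The poles at $N=0,-1,-2,\ldots$ yield a series that converges for $|\tau|>4$:
\begin{align}
\cM_{\rm NS}(0)=96C_FT_F\Big\{&\frac{\zeta_2}6\Big(\frac{19}6-\ell\Big)-\frac{\ell^2-4\ell+8+2\zeta_2}\tau+\frac1{\tau^2}\Big[\frac{\ell^3}6+\frac54\ell^2+(4+\zeta_2)\ell+\frac{21}4+2\zeta_2+2\zeta_3\Big]\nonumber\\
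&-\frac4{9\tau^3}\Big[\frac{\ell^2}2+\frac56\ell+\zeta_2-\frac7{12}\Big]+\ldots\Big\}.
\label{NSlarge}
\end{align}
This term contributes to $\gamma^*\gamma\to\pi^0$ as well. The bottom contribution follows from $m\to m_b$ and $e_c\to e_b$.

\section{Matching at the charm threshold}
\label{sec:match}

\subsection{Matching conditions}

To resum the logarithms $\ln\tau$ one passes to DAs with four active flavors. Let $O_n^\psi=F_M^{(\psi)}\int du\,C_n^{3/2}(2u-1)\phi_M^{(\psi)}(u)$, and let $O_n^g$ be the $C_{n-1}^{5/2}$ moment of the gluon DA. Marking four-flavor quantities by a tilde, we have
\begin{equation}
\tilde O_n^\psi=O_n^\psi+a_s^2\sum_{k\le n}A_{nk}^{\rm NS}O_k^\psi,\qquad
\tilde O_n^c=a_s^2\sum_{k\le n}A_{nk}^{cq}\sum_\psi O_k^\psi+\ldots,\qquad
\tilde O_n^g=a_s^2\sum_{k\le n}A_{nk}^{gq}\sum_\psi O_k^\psi+\ldots
\end{equation}
The ellipses denote terms proportional to $O_k^g$.

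We give each $A$ as a bilinear form in a symmetric test function $f$ and a DA $\phi$. The element $A_{nk}$ corresponds to $f=C_n^{3/2}(2u-1)$ and $\phi=\varphi_k/\int du\,\varphi_kC_k^{3/2}$. The derivation is in Appendix~\ref{app:OME}.

The first two kernels are
\begin{gather}
A^{\rm NS}=\tfrac23C_FT_F\,\mathcal R[\cV],\qquad A^{gq}=\tfrac43T_F\,\mathcal R[\cV^g],\nonumber\\
\mathcal R[\cV]=\Big(L^2-\frac{10}3L+\frac{28}9\Big)\cV_0+\Big(2L-\frac53\Big)\cV_1+\cV_2,
\label{ANS}
\end{gather}
where $\cV_j$ is the coefficient of $\epsilon^j$ in
\begin{align}
\cV={}&\int_0^1\! du\,\phi(u)\bigg\{2\int_0^1\! d\alpha\,\frac{\bar\alpha^{1-\epsilon}}\alpha\big[f(\bar\alpha u)+f(u+\alpha\bar u)-2f(u)\big]\nonumber\\
&\qquad\qquad+2(1\mp\epsilon)^2\!\int\!\mathcal D\alpha\,\alpha_3^{-\epsilon}f(\alpha_2+\alpha_3u)-\frac{2(1-\epsilon)}{2-\epsilon}f(u)\bigg\},\label{V}\\
\cV^g={}&(n+1)(n+2)P_n^{gq}\int_0^1du\,\phi(u)\int\!\mathcal D\alpha\,\alpha_1^{-\epsilon}f(\alpha_2+\alpha_3u).
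\label{Vg}
\end{align}
Here $\mathcal D\alpha=d\alpha_1d\alpha_2d\alpha_3\,\delta(1-\sum\alpha_i)$. The upper sign refers to the scheme of Ref.~\cite{BCM} and the lower sign to Larin's. The one-loop mixing coefficient is defined by $dO_n^g/d\ln\mu^2=a_sP_n^{gq}\sum_\psi O_n^\psi+\ldots$. In the normalization of Appendix~B of Ref.~\cite{ABOPS}, $P_n^{gq}=C_Fn(n+3)/[3(n+1)(n+2)]$.

The charm DA is given by
\begin{align}
A^{cq}&=4C_FT_F\big(I_{-1}L^2+2I_0L+I_1\big),\nonumber\\
\frac{I_{-1}}\epsilon+I_0+\epsilon I_1+\ldots&=(1+\zeta_2\epsilon^2)\int_0^1dv\,\chi(v)\int_0^1dy\,(y\bar y)^\epsilon\int_0^1dh\,h\,\bar h^{-1-\epsilon}X,\nonumber\\
X&=h\,\omega(tv)+\int_0^1dx\,\big[2\bar t\,\hat\omega(z)+\bar h\,tv\,\hat\omega'(z)\big].
\label{Acq}
\end{align}
Here $\chi=\int du\,w\,\phi$, $\omega(z)=3f+zf'$, $\hat\omega=f'-\omega$, and $t,z$ are defined in (\ref{vars}). For polynomial $f$, the $y$ and $h$ integrals including the prefactor amount to the substitutions
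\begin{equation}
t^{j-1}\to E_j=-\frac1{\epsilon j}+\frac1{j^2}-\epsilon\Big[\frac1{j^3}+\frac{2S_2(j)}j\Big],\qquad
\bar h\,t^{j-1}\to\bar E_j=\frac1{j(j+1)}-\frac\epsilon{j^2(j+1)^2}.
\label{E}
\end{equation}

For the lowest moments, in the scheme of Ref.~\cite{BCM}, we obtain $A_{00}^{\rm NS}=0$ and
\begin{equation}
A_{00}^{cq}=2-8L,\qquad A_{20}^{cq}=\frac{143}{54}-\frac43L,\qquad A_{20}^{\rm NS}=-\frac{59}{54}+\frac{20}9L,\qquad A_{20}^{gq}=P_2^{gq}\Big(\frac{29}{12}+2L\Big).
\label{low}
\end{equation}
The element $A_{00}^{cq}$ describes the known decoupling of a heavy quark from the axial current~\cite{CK}.

The diagonal elements, including those that multiply $O_n^g$, are the forward massive operator matrix elements~\cite{Buza,Bierenbaum}. There is no gluon operator with $n=0$. Equation~(\ref{low}) therefore supplies every element that was missing for the complete two-loop matching of the moments $n\le2$.

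For the quark DAs, a general-mass description is now obtained as in inclusive scattering~\cite{BMSN}. One evolves the matched DAs, uses the massless four-flavor CFs, and adds the differences $\cM_r(n)-\cM_r(n)|_{\tau\to\infty}$.

\subsection{Massless limit and other checks}

For $\tau\to\infty$ the massive CF must equal the massless one convolved with the matching kernels. This tests Sections~\ref{sec:CF} and \ref{sec:match} against calculations done by different methods. We take $\phi=\varphi_0$, $\mu=m$, and Larin's scheme.

The $n=0$ moments of the massless CFs in Section~6 of Ref.~\cite{JS}, for one quark flavor, are
\begin{equation}
\cM_{\rm PS}^{m=0}=C_FT_F\big(120\zeta_3+96\zeta_2-32-48\zeta_2\ell\big),\qquad
\cM_{\rm NS}^{m=0}=C_FT_F\big(8\zeta_3+\tfrac{28}3\zeta_2+60-16\zeta_2\ell\big).
\label{massless}
\end{equation}
The first equals $180.107-52.638\,\ell$, as in Table~I of Ref.~\cite{BCM}. With the tree-level CF $f=1/(u\bar u)$, our matching kernels give (Appendix~\ref{app:OME})
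\begin{equation}
A^{cq}=C_FT_F\big(48\zeta_2-24\zeta_3-16\big),\qquad A^{\rm NS}=C_FT_F\big(\tfrac{124}3\zeta_2-8\zeta_3-60\big).
\label{Atree}
\end{equation}
The sums of (\ref{massless}) and (\ref{Atree}) are
\begin{equation}
C_FT_F\big(96\zeta_3+144\zeta_2-48-48\zeta_2\ell\big),\qquad C_FT_F\big(\tfrac{152}3\zeta_2-16\zeta_2\ell\big).
\end{equation}
They coincide with the leading terms of (\ref{PSlarge}) and (\ref{NSlarge}).

Two further checks involve $n=2$. First, the coefficients of $L$ in (\ref{low}) must equal $-2$ times the coefficient of $n_f$ in the two-loop mixing matrix~\cite{BM}. The entries of $\boldsymbol{\mathcal M}_2^0$ in Ref.~\cite{ABOPS} give $8/9=20/9-4/3$ in the quark channel and $20/27=2P_2^{gq}$ in the gluon channel, as required.

Second, Eq.~(\ref{PhiN}) gives $d\cM_{\rm PS}(2)/dL=-2C_FT_F\tau^3/2205+\mathcal O(\tau^4)$. The same value follows from the one-loop massive gluon CF of Refs.~\cite{ABOPS,BCM} and the evolution equation.

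\section{Numerical analysis}
\label{sec:num}

We compare our result with the approximation of Ref.~\cite{BCM}, in which the two-loop CFs are massless and the DAs are continuous at $\mu=m$. For asymptotic DAs, its expansion to order $a_s^2$ gives
\begin{equation}
\cM_{\rm PS}^{m=0}=180.11-52.64\,\ell,\qquad \cM_{\rm NS}^{m=0}=57.96-17.55\,\ell.
\label{approx}
\end{equation}
The second expression refers to the scheme with anticommuting $\gamma_5$. It is the limit of (\ref{NSlarge}) minus the matching constant in that scheme, $C_FT_F[\tfrac{28}3(\zeta_2-1)-8\zeta_3]$.

Relative to the tree-level FF, the exact result differs from this approximation by $a_s^2\delta_M$, where
\begin{equation}
\delta_M=\frac16\Big[\cM_{\rm NS}-\cM_{\rm NS}^{m=0}+r_M\big(\cM_{\rm PS}-\cM_{\rm PS}^{m=0}\big)\Big],\qquad r_M=\frac{e_c^2\sum_\psi F_M^{(\psi)}}{\sum_\psi e_\psi^2F_M^{(\psi)}}.
\end{equation}
The lattice couplings~\cite{RQCD}, with the central values quoted in Ref.~\cite{BCM}, give $r_\eta=0.565$ and $r_{\eta'}=2.42$. Table~\ref{tab} follows by direct substitution into (\ref{closed}), (\ref{approx}) and the residue series of (\ref{MNS}).

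\begin{table}[ht]
\begin{tabular}{c|cc|cc|cc}\hline
$Q^2$ [GeV$^2$]&$\cM_{\rm PS}$&$\cM_{\rm PS}^{m=0}$&$\cM_{\rm NS}$&$\cM_{\rm NS}^{m=0}$&$\delta_\eta$&$\delta_{\eta'}$\\\hline
$10$&$-3.9$&$95.4$&$-7.5$&$29.7$&$-16$&$-46$\\
$20$&$-9.5$&$58.9$&$-11.4$&$17.6$&$-11$&$-32$\\
$40$&$-19.7$&$22.4$&$-16.6$&$5.4$&$-8$&$-21$\\
$112$&$-45.2$&$-31.8$&$-26.8$&$-12.7$&$-4$&$-8$\\
$-112$&$13.0+120.0i$&$-31.8+165.4i$&$-12.7+39.2i$&$-12.7+55.1i$&$4-7i$&$18-21i$\\\hline
\end{tabular}
\caption{Two-loop charm contributions for the asymptotic DA, with $m^2=2$~GeV$^2$.}
\label{tab}
\end{table}

At $Q^2=10$, $20$ and $40$~GeV$^2$ the massless approximation has the wrong sign in both channels. With $\alpha_s=0.25$ at $Q^2=10$~GeV$^2$, the mass dependence changes the $\eta'$ FF by $-1.8\%$ and the $\eta$ FF by $-0.6\%$. With $\alpha_s=0.22$ at $20$~GeV$^2$, the $\eta'$ shift is $-1.0\%$. For $\eta'$ these shifts are as large as, or larger than, the NNLO scale uncertainty quoted in Ref.~\cite{BCM}.

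At the time-like point, with $\alpha_s=0.18$, the real part of the shift is $+0.4\%$ for $\eta'$ and $+0.1\%$ for $\eta$. The two-loop charm terms in the quark CFs therefore cannot explain the large time-like $\eta$ FF discussed in Ref.~\cite{ABOPS}.

These are fixed-order estimates, and we have not refitted the data. In the space-like region the soft end-point corrections~\cite{ABOPS} remain larger than the effects found here.

\section{Summary and conclusions}
\label{sec:sum}

We have obtained the exact charm mass dependence of the quark CFs for $\gamma^*\gamma\to\eta,\eta'$ at two loops, together with the corresponding threshold matching of the DAs. This removes the massless-charm approximation from the quark sector of the NNLO prediction. The main correction comes from the pure-singlet box, whose contribution for the asymptotic DA is given by Eq.~(\ref{closed}).

Two ingredients are still needed for a complete general-mass treatment: the two-loop massive gluon CF, and the off-diagonal gluon-initiated matching elements with $n\ge4$. Both multiply the gluon DA, which has no $n=0$ component and for which the present data give no conclusive evidence.

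\appendix

\section{The massive box}
\label{app:box}

Write the photon momenta as $q_1=p+n$ and $q_2=-n$, with $n^2=0$ and $\kappa=(pn)=Q^2/2$. The polarizations $e_1,e_2$ are transverse null vectors with $(e_1e_2)=1$ and $\varepsilon(e_1,e_2,n,p)=\kappa$.

We use the second-order form of the quark loop and its proper-time representation~\cite{Morgan,Schubert}, with
\[
H=(r-A)^2-\Sigma,\qquad \Sigma=\tfrac12\sigma_{\mu\nu}F_{\mu\nu}.
\]
The nonzero spectra of $H$ in the two chirality sectors coincide. The action is therefore $\int(dT/T)\,e^{-m^2T}\,{\rm Tr}\,e^{-TH}$, with the trace taken over one sector. Each vertex is either orbital, $2(e_ir_i)$, or a spin matrix $\Sigma_i$. Here $r_i$ is the loop momentum at the proper time $s_i$.

Choose the sector in which ${\rm tr}\,\Sigma_i\Sigma_j=F_{i\,\mu\nu}(F_j-\tilde F_j)_{\mu\nu}$. The two-forms $n\wedge e_2$ and $p\wedge e_1$ have no component in it. Thus $\Sigma_2=0$, and $\Sigma_1$ contains only $n\wedge e_1$. With $e_{3\alpha}e_{4\beta}\to E_{\alpha\beta}$,
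\begin{equation}
{\rm tr}\,\Sigma_1\Sigma_{j}=-4\big[(nk_j)(e_1e_j)-(ne_j)(e_1k_j)\big],\qquad {\rm tr}\,\Sigma_3\Sigma_4\to-4(lp)^2,\qquad {\rm tr}\,\Sigma_1\Sigma_3\Sigma_4\to8\kappa(k_3k_4)(e_1l),
\end{equation}
where $j=3,4$.

The quark runs from gluon vertex 3 to vertex 4 along a line $A$ and returns along a line $B$. We place photon 1 on $A$; placing it on $B$ gives an equal contribution. Labelled by their spin vertices, the terms of the integrand are
\begin{align}
W_0&=32(e_1r_1)(e_2r_2)\,\varepsilon(r_3,r_4,l,p),\qquad W_{34}=-16(lp)^2(e_1r_1)(e_2r_2),\nonumber\\
W_{13}&=-16(e_2r_2)\big[(nk_3)\,\varepsilon(e_1,r_4,l,p)-(e_1l)\,\varepsilon(n,r_4,l,p)\big],\nonumber\\
W_{14}&=16(e_2r_2)\big[(nk_4)\,\varepsilon(e_1,r_3,l,p)+(e_1l)\,\varepsilon(n,r_3,l,p)\big],\qquad W_{134}=16\kappa(k_3k_4)(e_1l)(e_2r_2).
\end{align}

Let $a$, $b$, $c$ be the Schwinger parameters of $A$, $B$ and the combined propagator (\ref{w}). Put
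\begin{equation}
a=yT,\qquad b=\bar yT,\qquad c=Ty\bar yh/\bar h,\qquad U=ab+bc+ca=ab/\bar h.
\end{equation}
The momentum integrals are Gaussian, and the measure is
\begin{equation}
\frac{da\,db\,dc}{(4\pi)^4}\,\frac{c^2}{2U^2}\,e^{-m^2T-c\lambda^2}=\frac{dT\,dy\,dh}{2(4\pi)^4}\,\frac{y\bar yh^2}{\bar h^2}\,e^{-m^2T-c\lambda^2}.
\label{measure}
\end{equation}
The covariances per component are
\begin{equation}
\av{ll}=\frac T{2U},\quad \av{r_Al}=\frac b{2U},\quad \av{r_Bl}=-\frac a{2U},\quad \av{r_Ar_A}=\frac{b+c}{2U},\quad \av{r_Ar_B}=\frac c{2U},\quad \av{r_Br_B}=\frac{a+c}{2U}.
\end{equation}
The seagull vertices are included by adding $-\delta(s_i-s_j)/2$ to $\av{r_ir_j}$.

The mean momenta obey Kirchhoff's laws with resistances $a,b,c$. Let $x$ and $x'$ be the fractional distances of photons 1 and 2 from vertex 3. The momentum $p$ enters at photon 1, and the fraction $z$ of it flows along $A$ towards vertex 3. The mean gluon momenta satisfy $(nk_3)=-\kappa\nu$ and $(nk_4)=-\kappa\bar\nu$. The exponential factor is $\exp(-Q^2a\rho)$, where $a\rho$ is the potential drop of this current between the two photons. This gives (\ref{rho}).

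For $Y=r_3,r_4,l$, define $j_Y$ by the mean value $(pY)=\kappa j_Y$. Since $n$ flows from $s_1$ to $s_2$,
\[
\av{r_1Y}=\tfrac12\partial_{s_1}j_Y,\qquad \av{r_2Y}=-\tfrac12\partial_{s_2}j_Y.
\]
With a dot denoting $\partial_{s_2}$, Wick's theorem gives
\begin{align}
\av{W_0}&=-8\kappa\det(\partial_{s_1}j,\partial_{s_2}j,j),\qquad \av{W_{34}}=-16\kappa^2j_l^2\av{r_1r_2},\nonumber\\
\av{W_{13}}&=8\kappa\big[-\kappa\nu\,(\dot j_4j_l-\dot j_lj_4)+2\dot j_4\av{ll}-2\dot j_l\av{lr_4}\big],\nonumber\\
\av{W_{14}}&=8\kappa\big[\kappa\bar\nu\,(\dot j_3j_l-\dot j_lj_3)+2\dot j_3\av{ll}-2\dot j_l\av{lr_3}\big],\nonumber\\
\av{W_{134}}&=-8\kappa\,\dot j_l\big[\kappa(v-\bar v)j_l-2/c\big],
\label{wick}
\end{align}
where $j=(j_3,j_4,j_l)$. In the last line we used $(k_3k_4)=-l^2+(v-\bar v)(lp)$ and cancelled $l^2$ against the denominator. The remainder is of order $\lambda^2\ln\lambda^2$.

Because of the $\varepsilon$ tensors, $r_3$ and $r_4$ may be shifted by a multiple of $l$. We choose the shift so that $\av{lr_{3,4}}=-1/(2b)$. Then
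\begin{equation}
j=(0,0,\bar h\Delta)\ \ \text{for photon 2 on }A,\qquad j=(x'-1,x',\bar h\Delta)\ \ \text{for photon 2 on }B.
\end{equation}
With increasing $s_2$, the variable $x'$ increases on $A$ and decreases on $B$. The unit jumps of $j_3$ and $j_4$ at the gluon vertices are the seagull terms.

The determinant in (\ref{wick}) is nonzero in only two cases. If the photons are on different lines, it equals $-\bar h\,dx\,dx'$. If they sit at the two gluon vertices, it equals $+\bar h$, with $\rho=tv$ or $t\bar v$. These two configurations are not doubled by $A\leftrightarrow B$ and so receive a factor $1/2$.

We now integrate (\ref{wick}) over $s_2$, using $ds_1=a\,dx$. For $f=\exp(-Q^2a\rho)$ we have $\kappa af=-f'/2$ and $t\Delta f'=\partial_vf$. The result is $8\kappa\bar h\,dx\,\cK[f]$. The first line of (\ref{K}) comes from $W_0$, the second from $W_{13}+W_{14}$, and the third from $W_{34}$ and $W_{134}$.

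Finally we insert the measure (\ref{measure}) and the factor two into (\ref{start}). For $\lambda\to0$,
\[
\int_0^1\frac{dh}{\bar h}\,e^{-c\lambda^2}=-\gamma_E-\ln(\lambda^2Ty\bar y).
\]
Integrating over $T$ and setting $\lambda=\mu$ gives (\ref{TPS}).

\section{Taylor coefficients and their summation}
\label{app:sum}

\subsection{Arbitrary moments}

Write $\Phi=\sum_{N\ge1}(-\tau)^{N-1}\Phi_N$, so that $f\to(y\rho)^{N-1}$ in (\ref{K}). The symmetry $(x,x',v)\to(\bar x,\bar x',\bar v)$ lets us keep only $f_3$, $f(tv)$ and the region $x'<x$, and add $v\leftrightarrow\bar v$ at the end. With $\xi=v-\bar x$,
\begin{equation}
(xz)^{N-1}=\sum_{i=1}^Nt^{i-1}m_i,\qquad m_i=\binom{N-1}{i-1}x^{N-1}\bar x^{N-i}\xi^{i-1},\qquad Y_i(v)=\int_0^1dx\,x\,m_i.
\end{equation}
Term by term in $i$,
\begin{gather*}
\av f_A\to\frac{xf_3}N,\qquad \av f_B\to\frac{xf_3}i,\qquad f_3'\to\frac{(N-i)f_3}{x\bar x},\qquad \av{f'}_B\to\frac{xf_3'}i,\\
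t\av{\Delta^2f'}_{A}\to\frac{x^2\partial_vf_3}{N+1},\qquad t\av{\Delta^2f'}_{B}\to\frac{x^2\partial_vf_3}{i+1}.
\end{gather*}

The terms containing $\nu-\bar x=h\xi$ are shifted in $i$ using $(N-i)\xi m_i=i\bar xm_{i+1}$. The factor $(N-i)/\bar x$ that remains is removed by integrating by parts in $x$, and the boundary term cancels $f(tv)$. We also use the identities below, the first of which follows by integration by parts. Here and in the following $Y=Y_i$.
\begin{equation}
\int dx\,m_i=2Y-\frac{vY'}N\equiv Y^0,\qquad \partial_v\!\int dx\,x^2m_i=(i-1)Y+\bar vY'.
\end{equation}
The first two lines of (\ref{K}), multiplied by $y\bar yh^2$, then become $\sum_iy^N\bar y^{i-1}h^{i+1}(\bar yP_i+yR_i)$, where
\begin{equation}
P_i=\frac{i+2-N}2Y^0-\frac{N+1}iY-\frac12Y',\qquad R_i=\frac{i+2}2Y^0-\frac{N+2}NY.
\end{equation}

The $y$ and $h$ integrals are beta functions and their derivatives. Put $q=N+i+1$, $\varkappa=2N+3$ and $D_i=[iP_i+(N+1)R_i]/q$. Then
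\begin{align}
\Phi_N=\sum_{i=1}^NB(N+1,i)\Big\{&D_i\big[2S_1(q)-S_1(i+1)-S_1(i)-S_1(N)-S_1(N-1)-L\big]+\frac{N+1-i}{iq}R_i\nonumber\\
&+\frac{(\varkappa i+2N+2)\big[(i-1)Y+\bar vY'\big]}{2(N+1)(i+1)(i+2)q}+\frac{(N-i)\big[4Y+(v-\bar v)Y'\big]}{2Ni(i+1)}\Big\}+(v\leftrightarrow\bar v).
\label{PhiN}
\end{align}
For any polynomial $\chi$, repeated integration by parts in $v$ gives
\begin{equation}
B(N+1,i)\int_0^1dv\,\chi\,Y_i=g_N\sum_{j\ge0}\frac{(-1)^j\chi^{(j)}(1)\,(q)_j+\chi^{(j)}(0)\,(N+1)_j\,c_i}{(2N+2)_j\,(i)_{j+1}}.
\label{mom}
\end{equation}
Here $(q)_j$ is the Pochhammer symbol, and
\[
g_N=\frac{(N-1)!\,N!}{(2N+1)!},\qquad c_i=\frac{(-1)^{i-1}N!^2}{(N-i)!\,(N+i)!}.
\]

\subsection{The moment $n=0$}

Take $\chi=v\bar v=\chi_0/3$. In units of $g_N$, Eq.~(\ref{mom}) gives the replacements
\begin{gather}
Y\to\frac{q[(2N+1)i+2N+2]/(N+1)+c_i(\varkappa i+2N+2)}{2\varkappa\,(i)_3},\qquad Y'\to\frac{N/(N+1)-c_i}{i+1},\nonumber\\
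\bar vY'\to\frac{Nq(2i+1)/(N+1)+c_i(\varkappa i+N)}{\varkappa\,(i)_3}-\frac{c_i}{i+1}.
\end{gather}
Using $qc_{i+1}=-(N-i)c_i$, one verifies that $D_i\to G_i-G_{i+1}$, where
\begin{equation}
G_i=\frac{(i-N-1)[2(N+1)i+N+2]}{2N(N+1)\varkappa\,i(i+1)}+\frac{c_i}{2N}\Big[1-\frac{N+2}{\varkappa\,i(i+1)}\Big].
\end{equation}
Since $G_1=G_{N+1}=0$, the dependence on $L$ cancels for every $N$.

Summation by parts replaces the first term in (\ref{PhiN}) by $G_i[2/q-1/i-1/(i+1)]$. In partial fractions, the whole summand becomes
\begin{equation}
\frac1{2i^2}+\frac1{2(N+1)}\Big[\frac{d_0}i+\frac{d_1}{i+1}+\frac{d_2}{i+2}+\frac{d_3}q\Big]+c_i\Big[\frac1{2i^2}-\frac1{2N(N+1)i}\Big]+H_i-H_{i+1},
\label{pf}
\end{equation}
where
\begin{gather}
d_0=-\frac{8N^2+13N+4}{2N\varkappa},\qquad d_2=-\frac{(N+2)(8N+7)}{2(N+1)\varkappa},\qquad d_3=\frac{2(N+1)}N,\qquad d_1=-d_0-d_2-d_3,\nonumber\\
H_i=\frac{c_i}{2N(N+1)}\Big[\frac1{2N+1}-\frac{2N+1}i+\frac{7N+8}{2\varkappa\,i(i+1)}\Big].
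\end{gather}
Two sums remain:
\[
\sum_i\frac{c_i}i=S_1(2N)-S_1(N),\qquad \sum_i\frac{c_i}{i^2}=\frac12S_2(N).
\]
They follow by induction from $c_i(N)-c_i(N-1)=i^2c_i(N)/N^2$ and the telescoping sums $\sum_ic_i=1/2$ and $\sum_iic_i=N/(4N-2)$. The sum of (\ref{pf}) over $i$ is then $\Sigma_N$, Eq.~(\ref{Sigma}). Restoring the factor $3$ and the mirror term gives (\ref{series}).

\subsection{Summation over $N$}

The series (\ref{series}) is of inverse binomial type~\cite{DK}. Let $b_N=(-\tau)^NN!^2/(2N+1)!$ and $\sigma_N=S_1(2N+1)-S_1(N)$, and note that $\tau=4\sinh^2(\cL/2)$. The recurrence for $b_N$ implies, for any sequence $u_N$,
\begin{equation}
\frac d{d\cL}\Big[\sinh\cL\sum_{N\ge0}b_Nu_N\Big]=u_0+\sum_{N\ge1}(2N+1)\,b_N\,(u_N-u_{N-1}).
\end{equation}
Define
\begin{equation}
Z_1=\int_0^\cL\!d\theta\,\theta\coth\tfrac\theta2,\qquad Z_2=\int_0^\cL\!d\theta\,\theta^2\coth\tfrac\theta2,\qquad Z_3=\int_0^\cL\!d\theta\,\theta\tanh\tfrac\theta2,\qquad Z_4=\int_0^\cL\!d\theta\,Z_3(\theta).
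\end{equation}
For $u_N=1$, $S_1(N)$, $\sigma_N$ and $S_2(N)$, the square bracket equals $\cL$, $-Z_3$, $Z_1/2$ and $-\cL^3/6$, respectively. Factors $1/N$ and $1/(N+1)$ are produced by integration over $\tau$. With sums over $N\ge1$,
\begin{gather}
\sum\frac{b_NS_2}N=\frac{\beta\cL^3}6-\frac{Z_2}2,\qquad \sum\frac{b_N\sigma_N}{N(N+1)}=\frac{\cL^2}4-\beta\Big(\frac{Z_1}2+\cL\Big)+5-\frac{\cL Z_1-Z_2}\tau,\nonumber\\
\sum\frac{b_N(\sigma_N-2S_1)}{N^2}=\beta(Z_1+4Z_3+4\cL)-\frac{\cL Z_1}2+\frac74Z_2-2Z_4-3\cL^2-12,\nonumber\\
\sum b_N\Big[\frac1{N^2(N+1)}+\frac1{(N+1)^2}\Big]=3\beta\cL-\frac{\cL^2}2-8+\frac{\cL^2+Z_2}\tau.
\end{gather}
The sum $\sum b_N\Sigma_N/N$ in (\ref{series}) is the combination of these four with weights $\frac34,\frac12,\frac12,-\frac12$. It equals
\begin{equation}
\beta\Big(\frac{\cL^3}8+\frac{Z_1}4+2Z_3\Big)+\frac{Z_2}2-\frac{\cL Z_1}4-Z_4-\frac98\cL^2+\frac12-\frac{\cL(Z_1+\cL)}{2\tau}.
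\end{equation}
Equation~(\ref{closed}) follows on inserting
\begin{align*}
Z_1&=\tfrac12\cL^2+2(\zeta_2-\Li_2^+-\cL\Li_1^+),&Z_2&=\tfrac13\cL^3+4(\zeta_3-\Li_3^+-\cL\Li_2^+)-2\cL^2\Li_1^+,\\
Z_3&=\tfrac12\cL^2-\zeta_2-2\Li_2^--2\cL\Li_1^-,&Z_4&=\tfrac16\cL^3-\zeta_2\cL+3\zeta_3+4\Li_3^-+2\cL\Li_2^-.
\end{align*}

\section{Vacuum polarization diagrams}
\label{app:NS}

Consider the one-loop diagrams with the gluon propagator $(k^2)^{N-1}$ and the hard quark virtuality $K=uQ^2$. For $0<{\rm Re}\,N<1$ they are infrared finite. Their ultraviolet subtractions cancel against the external-leg factors by the Ward identity, so each diagram may be evaluated in four dimensions by analytic continuation in $N$.

Let $\alpha_0$ and $\alpha_2$ be the Feynman parameters of the gluon and the hard quark, and put $D(q^2)=\alpha_2(\alpha_0K+\alpha_1q^2)$. Relative to the tree diagram, and in units of $2a_sC_F$, the Dirac algebra gives
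\begin{align}
\text{self-energy:}&\quad\frac{K^N}N\int_0^1d\alpha_0\,\alpha_0\bar\alpha_0^N,\nonumber\\
\text{vertex with photon virtuality }q^2:&\quad\int\mathcal D\alpha\,\alpha_0^{-N}\Big[\bar\alpha_2(\alpha_0K-\bar\alpha_1q^2)D^{N-1}-\frac{D^N}N\Big],\nonumber\\
\text{box:}&\quad K\int\mathcal D\alpha\,\alpha_0^{-N}\big[1-(2+N)\alpha_2\big]D(Q^2)^{N-1}.
\end{align}
The vertex has three Feynman parameters and the box has four.

The $\alpha_2$ integral factorizes after rescaling the other parameters by $\bar\alpha_2$. In units of $K^N/[N(N+1)(N+2)]$, the self-energy, the real-photon vertex, the virtual-photon vertex and the box give
\[
1,\qquad 1,\qquad 1-2J,\qquad u(1-N)(2+N)J.
\]
Their sum, inserted into (\ref{Pi}), is (\ref{TNS}).

For $n=0$, note that $\hat J=u^NJ$ satisfies $\bar u\hat J'-(1-N)\hat J=-u^{N-1}$, with $\hat J(0)=\pi/\sin\pi N$. Hence
\[
(k+N)\int_0^1du\,\bar u^k\hat J=\frac\pi{\sin\pi N}-B(N,k+1).
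\]
The cases $k=1,2$ give (\ref{MNS}).

\section{Matching kernels}
\label{app:OME}

The bare operators of the two theories are related by the diagrams that contain a charm loop, evaluated with on-shell collinear quarks. All other diagrams are scaleless. If $\hat A$ is this bare relation and $O_{\rm bare}=ZO$, then $A=Z_{(4)}^{-1}\hat AZ_{(3)}$. Products of pure counterterms contain only poles, so we need only the finite parts of the remaining terms.

\subsection{Light-quark and gluon operators}

By the dispersion relation, the subtracted charm vacuum polarization is a superposition of massive gluon propagators. For a gluon mass $\lambda$, the one-loop matrix element of the quark operator is $a_sC_F\Gamma(\epsilon)\lambda^{-2\epsilon}\cV$.

Indeed, the combined denominator is $\lambda^2$ times the gluon Feynman parameter. Each term of the usual light-ray kernel~\cite{BB} thus acquires this parameter to the power $-\epsilon$. The exchange diagram has the Dirac factor $(d-2)^2/2$ for anticommuting $\gamma_5$ and $(d-6)^2/2$ in Larin's scheme. This gives (\ref{V}).

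We integrate over the $d$-dimensional spectral density and express the four-flavor coupling in the one-loop counterterm through the three-flavor one. Then $A^{\rm NS}$ is the finite part of
\begin{equation}
\frac{C_FT_F}\epsilon\Big[8\,\Gamma(2\epsilon)B(2+\epsilon,2+\epsilon)\,e^{2\epsilon(L+\gamma_E)}\,\cV-\frac43\Gamma(\epsilon)\,e^{\epsilon(L+\gamma_E)}\,\cV_0\Big],
\label{FP}
\end{equation}
which is (\ref{ANS}).

For the gluon operator, let $g(x)$ be the antisymmetric test function, with $x=-(nk_3)/\kappa$. Let $l_\perp$ be the two components of $l$ in the plane of the operator indices. Contraction with the light-quark line and Gaussian averaging give
\begin{equation}
\kappa^2\Big[x\bar x\,(lp)+\tfrac12(x-\bar x)\,l_\perp^2\Big]g(x)\ \to\ -\kappa^2\av{ll}\,\frac{(v^2\bar v^2g)'}{v\bar v},\qquad v=\alpha_2+\alpha_3u.
\label{gluonop}
\end{equation}
There is no explicit dependence on $\epsilon$. For $g=C_{n-1}^{5/2}$ the right-hand side is proportional to $C_n^{3/2}(2v-1)$. With one massive gluon this gives (\ref{Vg}), normalized by $P_n^{gq}$ at $\epsilon=0$.

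Either gluon line can carry the charm loop, and the decoupling of the gluon field supplies a second subtraction equal to the one in (\ref{FP}). Both terms are therefore doubled, which gives $A^{gq}$.

\subsection{Charm operator}

Let $\Gamma=n\wedge\hat e_1\wedge\hat e_2$ be the three-form of the operator, with real transverse unit vectors $\hat e_{1,2}$. In $d$ dimensions $E_{\alpha\beta}=(p\wedge\hat e_1\wedge\hat e_2)_{\alpha\beta\sigma}l_\sigma$. Diagrams with a gluon attached to the Wilson line vanish, because $n$ would enter the antisymmetric trace twice.

In the triangle, let $r_+$ and $r_-=r_+-p$ be the momenta adjacent to the operator and $r=r_++k_3$ the third one. Their denominators are $D_\pm$ and $D$. The trace contracted with $E$ is $8i\mathcal N$, where
\begin{equation}
\mathcal N=\tfrac12\big[D_-\Lambda(k_3)-D_+\Lambda(k_4)-D\Lambda(r_++r_-)+k_3^2\Lambda(r_-)+k_4^2\Lambda(r_+)\big]+\Gamma(k_3-k_4,\,r\!\cdot\!E,\,r).
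\end{equation}
Here $\Lambda(k)=(kn)(lp)+\kappa\,k_\perp\!\cdot l_\perp$ and $(r\cdot E)_\beta=r_\alpha E_{\alpha\beta}$. Normalizing to the tree matrix element, we find
\begin{equation}
a_s^2\hat A^{cq}=\frac{32g^4C_FT_F}\kappa\int dv\,\chi\int\frac{d^dl\,d^dr}{(2\pi)^{2d}}\,\frac{\mathcal N\,f(nr_+/\kappa)}{(l^2)^3D_+D_-D}.
\end{equation}

The term proportional to $D$ is scaleless, and the other terms in the square bracket are equal in pairs. We use the parameters of Appendix~\ref{app:box}, with the operator at position $x$ on the line of length $a$. Now $\av{r_+l}=-b/(2U)$, and the mean of $nr_+/\kappa$ is $z$. Using $k_3^2=l^2-2v(lp)$ and the symmetry of $f$ and $\chi$, the Gaussian averages with $f$ are
\begin{equation}
\Lambda(k_3)\big|_{x=1}\to\frac{\kappa T}{2U}\,\omega(tv),\qquad k_3^2\Lambda(r_-)\to\frac{\kappa b}{cU}\,\hat\omega(z)+\frac{\kappa vb^2}{2U^2}\,\hat\omega'(z),\qquad \Gamma(\ldots)\to\frac\kappa U\,\hat\omega(z).
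\end{equation}
The last two come with the measure $a\,dx$. Multiplied by $c^2/2$, the three terms add up to $\kappa cX/4$, with $X$ as in (\ref{Acq}). Therefore
\begin{equation}
\hat A^{cq}=8C_FT_F\,\Gamma(2\epsilon)\,e^{2\epsilon(L+\gamma_E)}\int dv\,\chi\int dy\,(y\bar y)^\epsilon\int dh\,h\,\bar h^{-1-\epsilon}X.
\end{equation}
The pole at $h=1$ is collinear. It is compensated by the one-loop charm--gluon matching times the gluon--quark counterterm, which is $-8C_FT_F\,\Gamma(\epsilon)e^{\epsilon(L+\gamma_E)}I_{-1}/\epsilon$. The finite part of the sum is (\ref{Acq}).

For $\phi=\varphi_0$, the integral $\int dv\,\chi X$ is
\begin{equation}
-\tfrac32+3t-\tfrac32\bar h\quad(n=0),\qquad 1+3t-\tfrac{45}2t^2+20t^3-\bar h\big(9-\tfrac{75}2t+30t^2\big)\quad(n=2).
\end{equation}
Equation~(\ref{E}) then gives $I_{-1}=0$ in both cases, with $(I_0,I_1)=(-\frac32,\frac34)$ and $(-\frac14,\frac{143}{144})$. The other entries of (\ref{low}) follow from
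\begin{equation}
\cV=\frac{12\epsilon(5-2\epsilon)}{(2-\epsilon)(3-\epsilon)(4-\epsilon)},\qquad \cV^g=P_2^{gq}\,\frac{36\epsilon(1+2\epsilon)}{(1-\epsilon)_4}.
\end{equation}

\subsection{Convolution with the tree-level coefficient function}

Take $\phi=\varphi_0$ and $f=1/(u\bar u)=\sum_{j\ge-1}u^j$. After the $x$ integration and with $s=tv$, the function $X$ may be replaced by
\begin{equation}
h\,\omega(s)-2\int_s^{\bar s}\!dz\,\omega(z)-\frac{\bar h}{\bar t}\big[(t-2s)\,\omega(s)+sf'(s)\big].
\end{equation}
Integrating term by term, with $k=j+2$, the integral in (\ref{Acq}) becomes
\begin{align}
&\sum_{k\ge1}\bigg\{\Big[\frac{3(k+2\epsilon)}{k(k+1)}+\frac{12}{(k+1)(k+2)}\Big]E_k-\frac{3(k-2)}{(k)_3}\sum_{i\ge k}\bar E_i\bigg\}+\sum_{k\ge2}\frac{24E_k}{(k^2-1)(k+2)}+\partial_k\frac{24E_k}{(k+1)(k+2)}\bigg|_{k=1}\nonumber\\
&\qquad=-6\zeta_2+\epsilon\,(12\zeta_2-6\zeta_3-4).
\end{align}
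The apparent end-point pole at $j=-1-\epsilon$ has zero residue.

In the same way, expanding the integrands of (\ref{V}) gives
\begin{align}
\cV={}&\frac{12}{1-\epsilon}-\frac{12(1-\epsilon)}{2-\epsilon}-\sum_{k\ge2}\frac{24}{(k-\epsilon)(k+1)}\nonumber\\
&+(1\mp\epsilon)^2\bigg[\frac4{(1-\epsilon)^2}+\frac{10}{3(1-\epsilon)}-\sum_{k\ge2}\frac{24}{(k-\epsilon)(k^2-1)(k+2)}\bigg].
\end{align}
Thus $\cV_0=0$. In Larin's scheme $(\cV_1,\cV_2)=(54-12\zeta_2,\;42\zeta_2-12\zeta_3)$. For anticommuting $\gamma_5$, $(\cV_1,\cV_2)=(30-12\zeta_2,\;36-6\zeta_2-12\zeta_3)$. These values give (\ref{Atree}) and the constant quoted below (\ref{approx}).

\begin{thebibliography}{99}
\bibitem{BaBar} BaBar Collaboration, Phys. Rev. D {\bf 84}, 052001 (2011); Phys. Rev. D {\bf 74}, 012002 (2006).
\bibitem{ABOPS} S.~S.~Agaev, V.~M.~Braun, N.~Offen, F.~A.~Porkert and A.~Sch\"afer, Phys. Rev. D {\bf 90}, 074019 (2014), arXiv:1409.4311.
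\bibitem{NS2} V.~M.~Braun, A.~N.~Manashov, S.~Moch and J.~Schoenleber, Phys. Rev. D {\bf 104}, 094007 (2021); J.~Gao, T.~Huber, Y.~Ji and Y.-M.~Wang, Phys. Rev. Lett. {\bf 128}, 062003 (2022).
\bibitem{JS} Y.~Ji and J.~Schoenleber, arXiv:2310.05724.
\bibitem{N3LO} {\it Three-loop QCD predictions for the photon-to-pion transition form factor and deeply virtual Compton scattering}, arXiv:2612.39617; {\it Next-to-next-to-next-to-leading-order QCD prediction for the photon-pion transition form factor}, arXiv:2612.48692.
\bibitem{BCM} V.~M.~Braun, K.~G.~Chetyrkin and A.~N.~Manashov, arXiv:2510.15643.
\bibitem{Buza} M.~Buza, Y.~Matiounine, J.~Smith and W.~L.~van Neerven, Nucl. Phys. B {\bf 485}, 420 (1997).
\bibitem{BRS} J.~Bl\"umlein, C.~Raab and K.~Sch\"onwald, arXiv:1904.08911.
\bibitem{Bierenbaum} I.~Bierenbaum {\it et al.}, arXiv:2211.15337.
\bibitem{Larin} S.~A.~Larin, Phys. Lett. B {\bf 303}, 113 (1993).
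\bibitem{GK} P.~Gosdzinsky and N.~Kivel, Nucl. Phys. B {\bf 521}, 274 (1998); A.~V.~Belitsky and A.~Sch\"afer, Nucl. Phys. B {\bf 527}, 235 (1998).
\bibitem{BBB} P.~Ball, M.~Beneke and V.~M.~Braun, Nucl. Phys. B {\bf 452}, 563 (1995).
\bibitem{CK} K.~G.~Chetyrkin and J.~H.~K\"uhn, Z. Phys. C {\bf 60}, 497 (1993).
\bibitem{BMSN} M.~Buza, Y.~Matiounine, J.~Smith and W.~L.~van Neerven, Eur. Phys. J. C {\bf 1}, 301 (1998).
\bibitem{BM} A.~V.~Belitsky and D.~M\"uller, Nucl. Phys. B {\bf 537}, 397 (1999).
\bibitem{RQCD} G.~S.~Bali {\it et al.} (RQCD Collaboration), JHEP {\bf 08}, 137 (2021).
\bibitem{Morgan} A.~G.~Morgan, Phys. Lett. B {\bf 351}, 249 (1995).
\bibitem{Schubert} C.~Schubert, Phys. Rept. {\bf 355}, 73 (2001).
\bibitem{DK} A.~I.~Davydychev and M.~Yu.~Kalmykov, Nucl. Phys. B {\bf 699}, 3 (2004).
\bibitem{BB} I.~I.~Balitsky and V.~M.~Braun, Nucl. Phys. B {\bf 311}, 541 (1989).
\end{thebibliography}
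\end{document}
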